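# The Busch–Anglin equation of motion for dark-bright solitons in slowly varying traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the equation of motion which Busch and Anglin proposed in 2001 for a dark-bright soliton in a one dimensional two-component condensate, in the Thomas–Fermi limit and with different traps for the two components. For a common trap we treat all data of bounded excess energy: every soliton eigenvalue obeys this equation, through collisions and in the presence of large radiation. The proofs follow the zeros of renormalized transmission coefficients of intervals.

## 1. Introduction

This paper concerns the limit $\varepsilon\to0$ in the two-component Gross–Pitaevskii system
$$i\partial_tu+\tfrac12\partial_x^2u=\big(|u|^2-n(\varepsilon x)\big)u+W(\varepsilon x)\,(0,u_2).\tag{1.1}$$
Here $u=(u_1,u_2):\mathbb R^2\to\mathbb C^2$, $n=\mu-V_D$ and $W=V_B-V_D+\Delta$. The traps $V_D,V_B$ are of class $C^2$, $V_D$ tends to infinity at infinity, and $V_B$ is bounded below. The constant $\Delta$ only affects the phase of $u_2$, and we choose it so that one of the following holds:
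$$\text{(C)}\quad W=0\ \text{ (common trap)},\qquad\qquad\text{(G)}\quad W+n_-\ge1\ \text{ (general traps)}.$$
The excess energy over the Thomas–Fermi density $n_+$ is
$$\mathcal H_\varepsilon(u)=\int\mathfrak h\,dx,\qquad \mathfrak h=\tfrac12|\partial_xu|^2+\tfrac12(|u|^2-n_+)^2+n_-|u|^2+W|u_2|^2\ge0.$$
The cubic term is locally Lipschitz on the form domain of the linear part. Finite-energy data therefore have unique global solutions, continuous in $H^1$, and $\mathcal H_\varepsilon$ is conserved.

For constant $n>0$ and $W=0$, (1.1) is the integrable Manakov system. Let $\Sigma_n=\{k\in\mathbb R:|k|\ge2\sqrt n\}$. For $k\in\mathbb C\setminus\Sigma_n$ we define $\beta=\kappa+ic$ and $N$ by
$$\beta^2-ik\beta-n=0,\quad\kappa>0,\qquad N=2\operatorname{Im}k=2\kappa\big(n|\beta|^{-2}-1\big).\tag{1.2}$$
If $N\ge0$, the *dark-bright soliton*
$$Q_{n,k}(x)=\Big(\frac{\sqrt n}{|\beta|}(ic+\kappa\tanh\kappa x),\ \sqrt{\tfrac{N\kappa}2}\,e^{icx}\operatorname{sech}\kappa x\Big)$$
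travels with speed $c$, and its bright component has mass $N$. We write
$$e(q)=\tfrac12|q'|^2+\tfrac12(|q|^2-n)^2,\qquad E_n(q)=\int e(q)\,dx.$$
The energy of the soliton is
$$G(n,k)=\kappa\big(n-c^2+\tfrac13\kappa^2\big)=\tfrac43\kappa^3+\tfrac12N|\beta|^2.$$

A trap destroys integrability. Busch and Anglin [6] argued that the soliton nevertheless survives, and moves so that $N$ and
$$H=G(n(X),k)+NW(X)$$
remain constant, $X=\varepsilon x$ being its position. In the time $\tau=\varepsilon t$ this gives
$$\ddot X=-\frac{V_D'}2-\frac{N\,(V_D'-2V_B')}{8\sqrt{\mu+N^2/16-V_D}}+O(\dot X^2).\tag{1.3}$$
They confirmed (1.3) numerically. Oscillations of dark-bright solitons were observed in [2]; see the survey [12]. For $N=0$ one recovers the law for dark solitons proposed in [5, 14].

Rigorous effective dynamics is well developed on a zero background. We refer to [4, 7, 10] for one soliton, to [1] for fast collisions, and to [9] for double solitons of the modified KdV equation. On a nonzero background, Holmer and Malik [8] treat one scalar gray soliton, with rates and up to logarithmic times. Their field couples to the momentum density, so that the background remains constant, and their solutions do not vanish. Dark-bright travelling waves without a trap are constructed variationally in [15], where their orbital stability is listed as open. We know of no earlier proof of the Busch–Anglin law with $N>0$.

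### 1.1. Solitons and eigenvalues

With $a\cdot b=a_1b_1+a_2b_2$, the Manakov spectral problem for $\psi=(\phi,g)\in\mathbb C\times\mathbb C^2$ reads
$$\phi'=ik\phi+q\cdot g,\qquad g'=\bar q\,\phi.\tag{1.4}$$
See [17] for its scattering theory. A *profile of density $n$* is a function $q\in H^1_{\rm loc}$ with $E_n(q)<\infty$. It is bounded, and $|q|^2\to n$ at infinity. A number $k\notin\Sigma_n$ with $\operatorname{Im}k\ge0$ is an *eigenvalue* of $q$ if (1.4) has a nonzero solution with $|\psi(x)|\le Ce^{\kappa x/2}$ on $\mathbb R$. For instance $Q_{n,k}$ has the eigenvalue $k$, with $\phi=e^{icx}\operatorname{sech}\kappa x$.

**Theorem 1.1** (Energy of the eigenvalues). *If a profile $q$ has distinct eigenvalues $k_1,\dots,k_m$, then $E_n(q)\ge\sum_jG(n,k_j)$. If $m=1$ and equality holds, then $q$ is $Q_{n,k_1}$ up to a translation and a unitary matrix.*

The phase space of one soliton is
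$$\Omega=\{\zeta=(X,k):\ n(X)>0,\ \operatorname{Im}k\ge0,\ k\notin\Sigma_{n(X)}\}.$$
We regard $\kappa,c,N,G,H$ as functions on $\Omega$. From now on $\varepsilon$ runs through a sequence tending to zero.

**Definition 1.2.** A sequence $v^\varepsilon$ of bounded energy *carries* $(X,k)\in\Omega$ if every subsequence has a further subsequence with the following property. There are centres $x^\varepsilon$ with $\varepsilon x^\varepsilon\to X$ such that $v^\varepsilon(x^\varepsilon+\cdot)$ converges locally uniformly to a profile of density $n(X)$ with eigenvalue $k$.

The sequence *consists of the solitons* $\zeta_1,\dots,\zeta_m$ if these points are distinct, it carries each of them, and $\mathcal H_\varepsilon(v^\varepsilon)\to\sum_jH(\zeta_j)$.

For example,
$$n(X)^{-1/2}\,\frac{n_+(\varepsilon x)}{\sqrt{n_+(\varepsilon x)+\varepsilon^{2/3}}}\;Q_{n(X),k}(x-X/\varepsilon)$$
consists of the soliton $(X,k)$. The terminology is justified by the next statement.

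**Proposition 1.3.** *Let $v^\varepsilon$ consist of the solitons $\zeta_j=(X_j,k_j)$, $j\le m$, with $m=1$ in case (G). Then*
$$\varepsilon^{-1}\mathfrak h(X/\varepsilon)\,dX\rightharpoonup\sum_jH(\zeta_j)\,\delta_{X_j}.$$
*If $X_j$ differs from the other positions, there are centres $x^\varepsilon$ and unitary matrices $R^\varepsilon$ with*
$$\varepsilon x^\varepsilon\to X_j,\qquad R^\varepsilon v^\varepsilon(x^\varepsilon+\cdot)\to Q_{n(X_j),k_j}\quad\text{in }H^1_{\rm loc}.$$
*In case (G) the matrices can be chosen diagonal.*

### 1.2. The equation of motion

In the variables $(X,k)$, the Busch–Anglin dynamics takes the form
$$\dot X=c,\qquad\dot k=n'(X)+\frac N{2\kappa}\,W'(X).\tag{1.5}$$
Indeed $N$ is constant, and (1.2) gives
$$(\beta^2+n)\,d\beta=i\beta^2dk+\beta\,dn.\tag{1.6}$$
Since $G=\operatorname{Re}(n\beta+\beta^3/3)$, it follows that $H$ is conserved. Expanding $\ddot X=\operatorname{Im}\dot\beta$ at $c=0$ yields (1.3).

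**Theorem 1.4** (One soliton, general traps). *Assume (G). Let $u^\varepsilon$ solve (1.1), and let $\zeta(\tau)$ be a maximal solution of (1.5) in $\Omega$. Suppose that $u^\varepsilon(0)$ consists of the soliton $\zeta(0)$. If $\tau^\varepsilon\to\tau$ and $\tau$ lies in the interval of existence, then $u^\varepsilon(\tau^\varepsilon/\varepsilon)$ consists of the soliton $\zeta(\tau)$.*

In case (C), the bounds $0<G\le\frac43\kappa n$ and $|\beta|^2\le n$ confine each orbit to a compact subset of $\Omega$. So (1.5) defines a global flow $\Phi_\tau$.

**Theorem 1.5** (Arbitrary data, common trap). *Assume (C). Let $u^\varepsilon$ be any solutions of (1.1) with $\sup_\varepsilon\mathcal H_\varepsilon(u^\varepsilon)<\infty$, and let $\tau^\varepsilon\to\tau\in\mathbb R$. Then $u^\varepsilon(0)$ carries $\zeta$ if and only if $u^\varepsilon(\tau^\varepsilon/\varepsilon)$ carries $\Phi_\tau\zeta$.*

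Conservation of $\mathcal H_\varepsilon$ and $H$ gives at once:

**Corollary 1.6** (Collisions). *In the setting of Theorem 1.5, if $u^\varepsilon(0)$ consists of the solitons $\zeta_1,\dots,\zeta_m$, then $u^\varepsilon(\tau^\varepsilon/\varepsilon)$ consists of the solitons $\Phi_\tau\zeta_1,\dots,\Phi_\tau\zeta_m$.*

**Remark 1.7.** The trajectories may meet any number of times, and at any relative speed. The dark component may vanish, as it does in the limit at each turning point. For $V_D=V_B=\omega^2X^2/2$, small oscillations have the squared frequency
$$\omega^2\Big(\frac12-\frac N{8\sqrt{\mu+N^2/16}}\Big).$$
Since $\tau^\varepsilon$ is arbitrary, the results are locally uniform in $\tau$. We obtain no rates, and we do not treat collisions for different traps. In Theorem 1.5 the profiles may contain radiation besides the soliton.

### 1.3. Ideas of the proofs

**1.3.1. Idea of the proof of Theorem 1.5.** Following the eigenvalues of a perturbed integrable equation is the basis of formal perturbation theory [11]. Here the eigenvalues are not real, they may be multiple, and their eigenfunctions do not decay to the right. We therefore work with the zeros of transmission coefficients of intervals of logarithmic length. To bound these coefficients by the energy, we adapt the approximate diagonalization of Koch and Liao [13] to the $3\times3$ system (1.4).

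Power sums of zeros obey the second equation in (1.5). The first one comes from the function $F=\int^x|\phi|^2$: its logarithm is transported with speed $c$, up to an error which is bounded in $L^2_x$.

**1.3.2. Idea of the proof of Theorem 1.4.** The law $\dot X=c$ remains valid, and we find the force from the momentum balance. As in [3, 13], the momentum is defined modulo $2\pi$. A binary Darboux transformation [16] splits energy, mass and momentum into a soliton part and a remainder. It also shows that the time average of the force differs from its soliton value only by a multiple of the energy of the remainder.

**1.3.3. Proof of Proposition 1.3 by virtue of Theorem 1.1.** Pass to a subsequence along which every $\zeta_j$ has centres and a profile, and the differences of the centres converge in $[-\infty,\infty]$. Group the indices whose centres stay at bounded distance. In one group the profiles are translates of each other and the $k_j$ are distinct.

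By Theorem 1.1 and weak lower semicontinuity, the energy near a group is at least the sum of its $G(\zeta_j)$. In case (G), Lemma 2.2 below adds $NW$. These amounts exhaust the total energy. Hence there is no energy elsewhere, and all inequalities are equalities.

For a group with one index, the profile is thus a rotated soliton, and convergence of the energy gives convergence in $H^1_{\rm loc}$. In case (G) its second component lies in $L^2$, so the rotation is diagonal. Since every subsequence has such a further subsequence, the claims hold for the whole sequence. ∎

**Organisation of the paper.** Section 2 contains the proof of Theorem 1.1 and related identities. Section 3 introduces the transmission coefficients. Theorems 1.5 and 1.4 are proved in Section 4.

## 2. Removing an eigenvalue

In this section $q$ is a profile and $\psi=(\phi,g)$ is an eigenfunction with eigenvalue $k$. Constants depend on $n$, $k$ and a bound for $E_n(q)$. We put
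$$\rho=|q|^2,\qquad F=\int_{-\infty}^x|\phi|^2,\qquad z=F'/F,\qquad h=\phi'-\beta\phi.$$

### 2.1. Estimates for $F$

Every solution of (1.4) satisfies
$$\phi''=ik\phi'+\rho\phi+q'\cdot g,\qquad h'=-\frac n\beta h+(\rho-n)\phi+q'\cdot g.\tag{2.1}$$
If $\psi_*$ is a solution with parameter $k_*$, then
$$(\bar g\cdot g_*-\bar\phi\phi_*)'=-i(k_*-\bar k)\,\bar\phi\phi_*.\tag{2.2}$$

**Lemma 2.1.** *We have $F>0$, $|g|^2=|\phi|^2+NF$ and $|\psi|^2\le CF$. The function $h/\sqrt F$ is bounded by $C$ in $L^2\cap L^\infty$ and vanishes at infinity. Moreover $z(-\infty)=2\kappa$ and $z(+\infty)=z'(\pm\infty)=0$.*

*Proof.* If $F$ vanished on a half-line, so would $\psi$. The identity is (2.2). It implies
$$z'\le C(z+\sqrt z)-z^2.\tag{2.3}$$
Hence $z\le C$, since otherwise $z$ would blow up to the left. As $F$ increases and $\operatorname{Re}(n/\beta)>0$, (2.1) bounds $|h|/\sqrt F$ by the convolution of $|q'|+|\rho-n|$ with a decaying exponential. Finally
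$$z'=z(2\kappa-z)+2\operatorname{Re}(\bar\phi h)/F.\tag{2.4}$$
For large $|x|$, a level other than $0$ and $2\kappa$ can thus be crossed in one direction only. So $z$ has limits in $\{0,2\kappa\}$ at $\pm\infty$, and the bound $F\le Ce^{\kappa x}$ determines them. ∎

### 2.2. Proof of Theorem 1.1

**Step 1. The energy identity.** Define
$$\tilde\psi=\psi/F,\qquad\tilde q=q-\phi\bar g/F,\qquad\tilde\rho=|\tilde q|^2.$$
By (1.4) and $|g|^2=(z+N)F$, the function $\tilde\psi$ solves (1.4) with $(\tilde q,\bar k)$, and $\tilde\rho=\rho-z'$. The function $b=\overline{q-\tilde q}$ satisfies
$$b'=\overline{\tilde\phi'}\,g+z\bar q=\bar\phi'\,\tilde g+z\overline{\tilde q}.$$
Multiply the first expression by $q'$ and the second by $\tilde q'$, and use (2.1) for $\psi$ and $\tilde\psi$. In the real part of the sum the terms with $k$ cancel. Since $2\operatorname{Re}\bar\phi'\tilde\phi=z'+z^2$ and $2\operatorname{Re}\overline{\tilde\phi'}\phi=z'-z^2$, we obtain
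$$|q'|^2-|\tilde q'|^2=\big(\operatorname{Re}\overline{\tilde\phi'}\phi'\big)'-\tfrac12z'(\rho+\tilde\rho)+\tfrac12z(\rho+\tilde\rho)'+\tfrac12z^2z'.\tag{2.5}$$
Adding $(\rho-n)^2-(\tilde\rho-n)^2=z'(\rho+\tilde\rho-2n)$ gives
$$e(q)-e(\tilde q)=\tfrac12B',\qquad B=\operatorname{Re}\overline{\tilde\phi'}\phi'+\tfrac z2(\rho+\tilde\rho-4n)+\tfrac16z^3.\tag{2.6}$$
Here
$$B=z\big(|\beta|^2-n-\kappa z+\tfrac16z^2\big)+O\big(|h|/\sqrt F+|\rho-n|+|z'|\big).\tag{2.7}$$
Lemma 2.1 yields $B(-\infty)=-2G$ and $B(+\infty)=0$. Hence $\tilde q$ is a profile, and
$$E_n(q)=G(n,k)+E_n(\tilde q).\tag{2.8}$$

**Step 2. The other eigenvalues persist.** Let $\psi_*$ be an eigenfunction for $k_*\ne k$, and set
$$\tilde\psi_*=\psi_*-a\psi,\qquad a=F^{-1}\int_{-\infty}^x\bar\phi\phi_*.$$
Then $a'=\bar\phi\tilde\phi_*/F$, and (2.2) gives $\bar g\cdot\tilde g_*-\bar\phi\tilde\phi_*=-i(k_*-k)aF$. Substituting these two identities shows that $\tilde\psi_*$ solves (1.4) with $(\tilde q,k_*)$. It is nonzero, since otherwise $\psi_*$ would be a constant multiple of $\psi$. By the Cauchy–Schwarz inequality, $|a\psi|^2\le C\int_{-\infty}^x|\phi_*|^2$. So $k_*$ is an eigenvalue of $\tilde q$, and the inequality follows by induction.

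**Step 3. Equality.** Now $\tilde q$ is constant and $\tilde\phi''=i\bar k\tilde\phi'+n\tilde\phi$. Being bounded at $+\infty$, $\tilde\phi$ is a multiple of $e^{-\bar\beta x}$. Thus $z=F|\tilde\phi|^2$ solves $z'=z(z-2\kappa)$. After a translation,
$$z=\kappa(1-\tanh\kappa x),\qquad\phi'/\phi=z-\bar\beta=ic-\kappa\tanh\kappa x.$$
Equation (1.4) gives $\tilde g=g^0-\overline{\tilde q}\,\tilde\phi/\bar\beta$ with a constant vector $g^0$ satisfying $\tilde q\cdot g^0=0$. Therefore
$$q=\frac{ic+\kappa\tanh\kappa x}\beta\,\tilde q+\phi\,\overline{g^0},\qquad\overline{g^0}\perp\tilde q.$$
The relation $\rho=n+z'$ fixes the amplitude of the last term as $\sqrt{N\kappa/2}$. ∎

### 2.3. Mass and momentum

Let $j(q)=\operatorname{Im}(\bar q\cdot q')$ and
$$p(n,k)=\pi-2\arg\beta-2\kappa c/n.$$

**Lemma 2.2.** *If $q_2\in L^2$, then $\|q_2\|_2^2=N+\|\tilde q_2\|_2^2$, and as $R\to\infty$*
$$\frac1n\int_{-R}^R\big(j(q)-j(\tilde q)\big)dx-\Big[\arg\frac{q_1}{\tilde q_1}\Big]_{-R}^R\to p\mod2\pi.$$

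*Proof.* The formulas of Step 1 give
$$|q_2|^2-|\tilde q_2|^2=(|g_2|^2/F)',\qquad j(q)-j(\tilde q)=\operatorname{Im}(b\cdot q'-b'\cdot\tilde q)=\big(\operatorname{Im}(\bar\phi\phi')/F\big)'.$$
We have $|g_2|^2/F\le\int_{-\infty}^x|q_2|^2$, which vanishes at $-\infty$. Next, $q\cdot g=n\phi/\beta+h$. At $+\infty$ this forces $g_1=o(\sqrt F)$, so $|g_2|^2/F\to N$.

The function $\operatorname{Im}(\bar\phi\phi')/F$ tends to $2\kappa c$ at $-\infty$ and to $0$ at $+\infty$. Finally $\bar q\cdot\tilde q=n(1-z/\bar\beta)+o(1)$ at both ends. Hence $\tilde q_1/q_1$ tends to $-\beta/\bar\beta$ at $-\infty$ and to $1$ at $+\infty$. ∎

### 2.4. The Lax pair and the mean stress

Let $\Pi$ and $\Pi'$ be the projections of $\mathbb C^3$ onto the first and the last coordinate. For a solution $u$ of (1.1), put
$$U=\begin{pmatrix}ik&u^T\\ \bar u&0\end{pmatrix},\qquad
\mathcal V=\frac12\begin{pmatrix}i(2n-k^2-|u|^2)&(i\partial_xu-ku)^T\\-i\partial_x\bar u-k\bar u&i\bar uu^T\end{pmatrix}+iW\Pi'.$$
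Multiplying out, one finds
$$\partial_tU-\partial_x\mathcal V+[U,\mathcal V]=-i\varepsilon(n'\Pi+W'\Pi').$$
Let $T(a,b)$ be the transfer matrix of $\psi'=U\psi$ from $a$ to $b$. If $k$ depends on $t$, then
$$\frac d{dt}T(a,b)=\mathcal V(b)T(a,b)-T(a,b)\mathcal V(a)+i\int_a^bT(x,b)\Big[\Big(\frac{dk}{dt}-\varepsilon n'\Big)\Pi-\varepsilon W'\Pi'\Big]T(a,x)\,dx.\tag{2.9}$$
For a continuous solution with $\partial_xu\in L^2_{\rm loc}$, this holds for $a,b$ in a set of full measure, whose points we call *good*. To see this, mollify $u$ in $x$. The error in (1.1) tends to zero locally uniformly, and along a subsequence $\partial_xu(\cdot,a)$ converges in $L^2_{\rm loc}$ for almost every $a$.

The first row of $\partial_t\psi=\mathcal V\psi$ is the Schrödinger equation
$$i\partial_t\phi+\tfrac12\phi''=(|u|^2-n)\phi.\tag{2.10}$$
We shall use twice the following observation. If $|\partial_xf|\le C$ and $\|(\partial_t+c\partial_x)f\|_{L^2_x}\le C$, then averaging over an interval of length $|s|^{2/3}$ gives
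$$|f(t+s,x+cs)-f(t,x)|\le C|s|^{2/3}.\tag{2.11}$$

The *stress* is $\mathfrak s(q)=|q'|^2+\frac12(|q|^2-n)^2$. Note that $\mathfrak s\le2e$.

**Lemma 2.3.** *Let $q(t,x)$ be a continuous distributional solution of (1.1) with constant $n>0$ and $W$, and with bounded $E_n(q(t))$. An eigenvalue $k$ of $q(0)$ is an eigenvalue of every $q(t)$. If $E_n(q(t))\le G(n,k)+D$ for all $t$, then*
$$\limsup_{R\to\infty}\Big|\frac1R\int_0^R\!\!\int\mathfrak s(q)\,dx\,dt-2\kappa(n-c^2)\Big|\le4D.$$

*Proof.* By (2.9) the eigenfunction extends to a solution of both Lax equations. Every unit interval contains a good point $x$ with $\int_0^t|\mathcal V(t',x)|dt'\le Ct$. So the bound $|\psi|\le C_te^{\kappa x/2}$ persists.

By (2.10), $\partial_tF=-\operatorname{Im}(\bar\phi\phi')$, that is,
$$(\partial_t+c\partial_x)\log F=-\operatorname{Im}(\bar\phi h)/F.$$
Lemma 2.1 and (2.11) imply
$$R^{-1}\log F(Rt,Rx)\to2\kappa\min(x-ct,0)\quad\text{locally uniformly}.\tag{2.12}$$

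Since $z'=\rho-\tilde\rho$ is bounded in $L^2$, so is $z(2\kappa-z)$, by (2.4). Hence (2.7) shows that $B+Gz/\kappa$ is bounded in $L^2$. Moreover
$$\mathfrak s(q)-\mathfrak s(\tilde q)=\Big(\frac{|\phi'|^2}F\Big)'+z\rho'-\tfrac12z'^2-zz''-z^2z'-nz'=\big(\partial_t^2-n\partial_x^2+\tfrac14\partial_x^4\big)\log F.$$
The first equality follows from (2.5). The second uses
$$\partial_t^2F=(|\phi'|^2)'-\tfrac14F''''+\rho'F',\qquad(\partial_tF)^2=F'|\phi'|^2-\tfrac14F''^2,$$
together with $F''''/F=z'''+4zz''+3z'^2+6z^2z'+z^4$.

By (2.6) and (2.12) we conclude that, in distributions,
$$R\,[e(q)-e(\tilde q)](Rt,Rx)\to G\,\delta(x-ct),\qquad R\,[\mathfrak s(q)-\mathfrak s(\tilde q)](Rt,Rx)\to2\kappa(n-c^2)\,\delta(x-ct).$$
Test with a cutoff in $x$ which equals one near $[-|c|,|c|]$, and integrate over $0\le t\le1$. By the first limit, the mean energy of $q$ outside the cutoff is asymptotically at most $D$. Also $E_n(\tilde q)\le D$. The second limit and $\mathfrak s\le2e$ now give the claim. ∎

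## 3. The transmission coefficients of intervals

In this section time is fixed. We renormalize the transfer matrix, show that it factorizes at points of small energy, and identify its zeros with the eigenvalues of Definition 1.2.

Fix a compact interval $J\subset\{n>0\}$ and a closed disc $K\subset\mathcal U:=\mathbb C\setminus\Sigma_{\min_Jn}$. We consider (1.4) with a potential $v$ on $J_\varepsilon=J/\varepsilon$ such that
$$\int_{J_\varepsilon}\eta^2\le M,\qquad\eta=|v'|+\big||v|^2-n(\varepsilon x)\big|+\varepsilon.$$
Such a function $v$ is bounded. The constants $C,\theta>0$ may depend on $M,J,K,n,W$, but not on $\varepsilon$ or $v$. Error terms $o(1)$ refer to $\varepsilon\to0$ and are uniform. *In the interior* means in a fixed compact subset of the interior of $K$, or of $J\times K$. The index $0$ refers to the component $\phi$, and $e_0=(1,0,0)$.

### 3.1. The renormalized transfer matrix

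Let $\beta=\beta(n(\varepsilon x),k)$ and $\gamma=\beta^2/(\beta^2+|v|^2)$. Since $\operatorname{Re}\beta>0$, we have $|\gamma|\sim1$. The change of variables
$$\alpha=\phi+\beta^{-1}v\cdot g,\qquad w=g-\beta^{-1}\bar v\phi$$
has a bounded inverse, because $\phi=\gamma(\alpha-\beta^{-1}v\cdot w)$. By (1.2) it turns (1.4) into
$$\alpha'=\beta\alpha+r_1\phi+(v/\beta)'\cdot w,\qquad w'=-\beta^{-1}(v\cdot w)\bar v-r_2\phi,$$
where
$$r_1=\beta^{-1}\big(|v|^2-n+(v/\beta)'\cdot\bar v\big),\qquad r_2=\beta^{-2}(|v|^2-n)\bar v+(\bar v/\beta)'.$$
With $\lambda=\beta+\gamma r_1$ we define, for $I=[a,b]\subset J_\varepsilon$,
$$S(a,b)=e^{-\int_a^b\lambda}\,T(a,b),\qquad A_I=S(a,b)_{00}.$$
Both are holomorphic in $k\in\mathcal U$.

**Lemma 3.1.** *Locally uniformly in $k\in\mathcal U$,*
$$\|S(a,b)\|\le C,\qquad\|{\wedge^2}S(a,b)\|\le Ce^{-\int_I\kappa+C\sqrt{|I|}},\qquad\Big|\int_I(\lambda-\beta)\Big|\le C\sqrt{|I|},\tag{3.1}$$
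$$|A_I-\gamma(b)|\le C\big(\|\eta\|_{L^2(I)}+e^{-\theta|I|}\big).\tag{3.2}$$
*The zeros of $A_I$ lie in $\operatorname{Im}k>0$. There is $d_0$, independent of $I,v,\varepsilon$, such that $A_I$ has at most $d_0$ zeros in a fixed neighbourhood of $K$, and*
$$|A_I(k)|\ge\theta\min\big(1,\operatorname{dist}(k,A_I^{-1}(0))\big)^{d_0}\quad\text{on }K.\tag{3.3}$$

*Proof.* The vector $y=(y_0,y_1)=e^{-\int_a^x\lambda}(\alpha,w)$ solves
$$y'=-(0,\Gamma y_1)+\mathcal Ry,\qquad\Gamma=\beta+\beta^{-1}\bar vv^T.$$
The Hermitian part of $\Gamma$ is at least $\kappa$. Moreover $|\mathcal R|\le C\eta$ and $\mathcal R_{00}=0$. Therefore
$$(|y|^2)'\le-2\kappa|y_1|^2+C\eta|y||y_1|\le-\kappa|y_1|^2+C\eta^2|y|^2.$$
This bounds $\|y\|_\infty+\|y_1\|_2$ by $C|y(a)|$. Integrating $|y_0'|\le C\eta|y_1|$ and using Duhamel's formula for $y_1$ gives (3.2). On $\wedge^2\mathbb C^3$ the Hermitian part of the generator is at most $-\kappa+C\eta$. Together with $|\lambda-\beta|\le C\eta$, this completes (3.1).

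If $\operatorname{Im}k\le0$ and $\psi(a)=e_0$, then $|\phi|^2-|g|^2\ge1$ by (2.2). So $A_I(k)\ne0$.

For $k=-iR$ with $R\to\infty$ we have $|\mathcal R|\le C\eta/R$, and the estimates above give $A_I\to1$ uniformly. The functions $A_I$ thus form a normal family on the connected set $\mathcal U$, and no limit vanishes identically. Hurwitz's theorem bounds the number of zeros near $K$. After dividing out these zeros, compactness gives (3.3). ∎

### 3.2. Factorization and the zero set

We use the two lengths
$$\ell_1=|\log\varepsilon|^{1/2},\qquad\ell_2=|\log\varepsilon|^{3/2}.$$
An interval $I$ is *quiet* if $\|\eta\|_{L^2(I)}\le\delta$. By (3.2) we can fix $\delta$ so small that $|A_I|\ge\theta$ on $K$ for all quiet $I$ with $|I|\ge\ell_1$. A point $x$ is an *$\ell$-cut* if $[x-\ell,x+\ell]$ is quiet.

Let $L=6M\delta^{-2}+6$. By the pigeonhole principle, every interval of length $L\ell$ contains one of length $3\ell$ which is quiet for two given potentials at once.

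**Lemma 3.2.** *Let $\ell\ge\ell_1$ and $k\in K$.*

*(a) If $x\in[a+\ell,b-\ell]$ is an $\ell$-cut, then $A_{[a,b]}=\mathfrak m\,A_{[a,x]}A_{[x,b]}+O(e^{-\theta\ell})$, with $\mathfrak m$ holomorphic and $|\mathfrak m|\sim1$.*

*(b) If $a,b$ are $\ell$-cuts and $b-a\ge\ell$, then $S(a,b)=A_{[a,b]}\,\mathfrak M+O(e^{-\theta\ell})$, with a bounded holomorphic matrix $\mathfrak M$.*

*Proof.* Let $P$ be the matrix $S$ of a quiet interval of length $\ell$. Its $2\times2$ minors are $O(e^{-\theta\ell})$, so
$$P=P\Pi P/P_{00}+O(e^{-\theta\ell}).$$
For (a), insert this for $P=S(x,x+\ell)$ and $\tilde P=S(x-\ell,x)$. One finds $\mathfrak m=(P\tilde P)_{00}/(P_{00}\tilde P_{00})$. For (b), insert it for $P=S(a,a+\ell)$ and then for $\tilde P=S(b-\ell,b)$. One finds $\mathfrak M=\tilde P\Pi P/(P_{00}\tilde P_{00})$. ∎

For $\ell\in\{\ell_1,\ell_2\}$, choose $\ell$-cuts $x_0<x_1<\cdots$ with gaps in $[\ell,2L\ell]$. We do this so that the *cells* $[x_i,x_{i+1}]$ cover $J_\varepsilon$ up to end pieces of length $O(\ell)$. Define the multiset
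$$Z_\ell=\big\{(\varepsilon x_i,k):\ k\in K,\ A_{[x_i,x_{i+1}]}(k)=0\big\}\subset\Omega.$$
At most $M\delta^{-2}$ cells are not quiet, so $\#Z_\ell$ is bounded.

We say that two multisets are *paired with error $\varrho$* if there is a bijection between submultisets, containing all their points in the interior, which moves no point by more than $\varrho$.

**Lemma 3.3.** *(a) Two choices of $Z_{\ell_2}$ are paired with error $O(\varepsilon^{10})$ in $k$ and $o(1)$ in $X$. The sets $Z_{\ell_1}$ and $Z_{\ell_2}$ are paired with error $o(1)$.*

*(b) Let $(\varepsilon a,k)$ lie in the interior, $b-a\le C\ell_2$ and $\|S(a,b;k)\|\to0$. Then $Z_\ell$ contains a point $(X,k+o(1))$ with $X/\varepsilon$ within distance $C\ell$ of $[a,b]$.*

*Proof.* Let $I$ be an interval whose endpoints are $4L\ell$-cuts, with $8L\ell\le|I|\le C\ell_2$. Split it at those $x_i$ which have distance at least $\ell$ from its endpoints. The two end pieces are quiet, and so are the cells which overlap them.

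Apply Lemma 3.2(a) successively, at most $C\ell^2$ times. By (3.3) and Rouché's theorem, each application moves the zeros by $O(e^{-\theta\ell})$, with a smaller $\theta$. Hence the zeros of $A_I$ are paired, with error $O(e^{-\theta\ell})$, with the points of $Z_\ell$ over $\varepsilon I$.

For (a), tile $J_\varepsilon$ by such intervals with $\ell=\ell_2$; they serve for $\ell_1$ as well. For (b), enlarge $[a,b]$ by $O(\ell)$ to such an interval $I$. Then $A_I(k)\to0$ by (3.1), and (3.3) applies. ∎

We write $Z=Z_{\ell_2}$.

### 3.3. Zeros and eigenvalues

**Lemma 3.4.** *Let $\zeta=(X,k)\in\Omega$ lie in the interior of $J\times K$. A sequence $v^\varepsilon$ of bounded energy carries $\zeta$ if and only if $\operatorname{dist}(\zeta,Z)\to0$.*

*Proof.* It suffices to argue along subsequences. Suppose that $v^\varepsilon(x^\varepsilon+\cdot)\to q$, and that $q$ has an eigenfunction $\psi$ for $k$. By (3.1), on intervals of length $R$ both $T_q$ and $\wedge^2T_q$ are bounded by $e^{\kappa R+o(R)}$. For a unit vector $\xi$ this gives
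$$|T_q(-R,0)\xi\wedge\psi(0)|\le e^{\kappa R+o(R)}|\psi(-R)|\le e^{\kappa R/2+o(R)}.$$
Thus $T_q(-R,0)\xi=s\,\psi(0)+O(e^{\kappa R/2+o(R)})$ with $|s|\le e^{\kappa R+o(R)}$. Applying $T_q(0,R)$, we get $\|T_q(-R,R)\|\le e^{3\kappa R/2+o(R)}$. Hence
$$\limsup_\varepsilon\|S(x^\varepsilon-R,x^\varepsilon+R)\|\le e^{-\kappa R/2+o(R)}.$$
By (3.1), $S(x^\varepsilon-\ell_2,x^\varepsilon+\ell_2)\to0$, and Lemma 3.3(b) applies.

Conversely, let $[a,b]$ be cells with $\varepsilon a\to X$ and with zeros $k^\varepsilon\to k$. Put $\ell=\ell_2$ and $\psi(x)=T(a,x;k^\varepsilon)e_0$. Since $[a,a+\ell]$ is quiet, $|\psi(a+\ell)|\ge e^{\kappa\ell-o(\ell)}$. Since $\phi(b)=0$,
$$|\psi(b)|\,|T(b-\ell,b)_{00}|\le|\psi(b)\wedge T(b-\ell,b)e_0|\le e^{\kappa\ell+o(\ell)}|\psi(b-\ell)|.$$
As $[b-\ell,b]$ is quiet, this gives $|\psi(b)|\le e^{o(\ell)}|\psi(b-\ell)|$.

The Lipschitz function $\log|\psi|-\kappa x/2$ therefore attains its maximum over $[a,b]$ at a point $x^\varepsilon$ at distance at least $\theta\ell$ from both ends. Along a subsequence, $v^\varepsilon(x^\varepsilon+\cdot)$ converges to a profile. The functions $\psi(x^\varepsilon+\cdot)/|\psi(x^\varepsilon)|$ converge to a nonzero solution bounded by $e^{\kappa x/2}$. ∎

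## 4. The motion of the zeros

Let $u=u^\varepsilon$ be solutions of bounded energy. Section 3 applies to $v=u(t)$ with one constant $M$, and defines $Z_\ell(t)$. We study $k$ on the scale $\ell_2$ and $X$ on the scale $\ell_1$, and then prove the two theorems.

### 4.1. The drift of $k$

**Proposition 4.1.** *Let $|s|\le1$. Then $Z(t+s)$ and $Z(t)$ are paired with error $o(1)$.*

*In case (C), let $\mathcal B$ be the product of an interval and a disc in the interior, whose boundary keeps a fixed distance from $Z(t)$. Then, uniformly for polynomials $f$ of bounded degree and coefficients,*
$$\sum_{Z(t+s)\cap\mathcal B}f(k)=\sum_{Z(t)\cap\mathcal B}f\big(k+\varepsilon s\,n'(X)\big)+o(\varepsilon).\tag{4.1}$$

*Proof.* By Lemma 3.3(a) we may use the same cells at both times. By the choice of $L$ and Fubini's theorem, we may also assume that their endpoints are good and satisfy $\int_{t-1}^{t+1}|\mathcal V(t',x_i)|dt'\le C$.

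For a cell $I=[a,b]$ put
$$A^-(k)=A_I(t;k),\qquad A^+(k)=A_I\big(t+s;\,k+\varepsilon s\,n'(\varepsilon a)\big).$$
We integrate (2.9) with $dk/dt=\varepsilon n'(\varepsilon a)$. Since $e^{C\sqrt{\ell_2}}=\varepsilon^{-o(1)}$, the factors $|e^{\int_I\lambda}|$ at different times agree up to $\varepsilon^{-o(1)}$. By (3.1), the integral term in (2.9) is $O(\varepsilon^{\nu-o(1)})$ relative to them. Here $\nu=2$ in case (C), and $\nu=1$ in case (G).

The propagators of $\mathcal V(a)$ and $\mathcal V(b)$ are holomorphic in $k$, and they are bounded together with their inverses. Lemma 3.2(b), used at either time, therefore gives
$$A^+=\mathfrak mA^-+O(\varepsilon^{\nu-o(1)}),\qquad A^-=\tilde{\mathfrak m}A^++O(\varepsilon^{\nu-o(1)}),$$
with holomorphic functions $\mathfrak m,\tilde{\mathfrak m}$ bounded by $\varepsilon^{-o(1)}$.

By (3.3) there is a circle near $\partial K$ on which $|A^-|\ge\theta$. There $\mathfrak m\tilde{\mathfrak m}=1+o(1)$, and the same holds inside by the maximum principle. Consequently
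$$A^+/\mathfrak m=A^-+O(\varepsilon^{\nu-o(1)}).$$
Rouché's theorem gives the pairing. For a cell over the interval of $\mathcal B$, the sums of $f$ over the zeros of $A^+$ and of $A^-$ in the disc differ by
$$-\frac1{2\pi i}\oint f'\log\frac{A^+}{\mathfrak mA^-}\,dk=O(\varepsilon^{\nu-o(1)}).$$
Apply this to $f(\cdot+\varepsilon sn'(\varepsilon a))$, and sum over the boundedly many cells which have zeros. ∎

### 4.2. The velocity

Put $\ell=\ell_1$ and $\sigma=\ell^{5/4}$.

**Proposition 4.2.** *Let $|s|\le\sigma$, let $(X,k)\in Z_\ell(t+s)$ lie in the interior, and let $c=c(X,k)$. Then $Z_\ell(t)$ contains points $(X_\pm,k_\pm)=(X,k)+o(1)$ with*
$$X_-+\varepsilon cs-C\varepsilon\ell\le X\le X_++\varepsilon cs+C\varepsilon\ell.$$

*Proof.* The reflection $x\to-x$, $k\to-\bar k$ replaces transfer matrices by their adjoints, and $c$ by $-c$. We may assume that $\delta$ is small enough for the reflected problem too. So it suffices to find $X_-$.

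We freeze $n$ and $\beta=\kappa+ic$ at $(X,k)$. Let $[a',b']$ be the cell of this point, and let $b=b'+\ell-cs$. With $C_1$ to be chosen, take a good point $a$ within distance one of $a'-C_1\sigma$ such that $\int_{t-\sigma}^{t+\sigma}|\mathcal V(t',a)|dt'\le C\sigma$. By Lemma 3.3(b) it is enough to show that $S(t;a,b;k)\to0$.

Suppose instead that, along a subsequence, there are unit vectors $\xi$ with $|S(t;a,b;k)\xi|\ge c_1>0$.

**Step 1. A growing solution.** Starting from $\psi(t,a)=\xi$, solve $\partial_t\psi=\mathcal V\psi$ on the line $x=a$. Then solve (1.4) on $[a,a'+C_1\sigma]$ at each time $t'$ with $|t'-t|\le\sigma$. We have $|\psi(t',a)|^2\le e^{(C_0-1)\sigma}$, with $C_0$ independent of $C_1$. Define
$$F(t',x)=e^{C_0\sigma}+\int_a^x|\phi(t',y)|^2dy.$$
By (2.2), $|g|^2\le|\phi|^2+CF$. So $z=F'/F$ satisfies (2.3) with $z(a)\le1$, and hence $|\psi|^2\le CF$.

At time $t$, (3.1) gives $|S(a,x)\xi|\sim1$ for all $x\in[a,b]$. If $C_1$ is large compared with $|c|+C_0/\kappa$, it follows that
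$$\log F(t,x)=2\kappa(x-a)+O(\sqrt\sigma),\qquad a'-cs\le x\le b.\tag{4.2}$$

**Step 2. Transport.** By (2.9), $\partial_t\psi=\mathcal V\psi+O(\varepsilon e^{C\sigma})$, and $e^{C\sigma}=\varepsilon^{-o(1)}$. The flux $\operatorname{Im}(\bar\phi\phi')$ at $x=a$ is $O(e^{-\sigma}F)$. With $h=\phi'-\beta\phi$, (2.10) therefore yields
$$(\partial_t+c\partial_x)\log F=-\operatorname{Im}(\bar\phi h)/F+O(e^{-\sigma}).$$
As in Lemma 2.1, integrating (2.1) from $a$ bounds $h/\sqrt F$ in $L^2_x$. So (2.11) applies, with error $\sigma^{2/3}=\ell^{5/6}$. From (4.2) we obtain
$$\log\frac{F(t+s,b'+\ell)}{F(t+s,a')}=2\kappa(b'+\ell-a')+o(\ell).\tag{4.3}$$

**Step 3. The loss of growth at a zero.** At time $t+s$, for $a'\le x\le b'+\ell$,
$$|\psi(x)|^2\le F(a')\,e^{2\kappa(x-a')+o(\ell)}\,\|S(a',x)\|^2.$$
Since $A_{[a',b']}(k)=0$, Lemma 3.2(b) and (3.1) give $\|S(a',x)\|\le Ce^{-\theta\ell}$ for $x\ge b'$. Integrating in $x$, we bound the left side of (4.3) by
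$$2\kappa(b'+\ell-a')-2\min(\theta,\kappa)\ell+o(\ell).$$
This is a contradiction. ∎

### 4.3. Proof of Theorem 1.5

Cut the trajectory into finitely many arcs, each lying in the interior of a set $J\times K$. Both directions of time are treated alike. By Lemma 3.4 and Proposition 4.1, it suffices to prove the following for integer times with $\varepsilon t_i\to\tau_i$:
$$\operatorname{dist}(\zeta_0,Z(t_0))\to0\quad\Longrightarrow\quad\operatorname{dist}(\Phi_{\tau_1-\tau_0}\zeta_0,Z(t_1))\to0.$$
We may pass to subsequences.

**Step 1. An isolated group of zeros.** For a solution $(X(\tau),k(\tau))$ of (1.5), let
$$\mathcal B_\varrho(t)=\{|X-X(\varepsilon t)|\le\varrho,\ |k-k(\varepsilon t)|\le\varrho\},$$
with $\mathcal B_{3\varrho}(t)$ in the interior. Let $\mathcal I$ be an interval of $O(1/\varepsilon)$ integers on which $Z(t)\cap\mathcal B_{3\varrho}(t)\subset\mathcal B_\varrho(t)$. Suppose that at one time $t_*\in\mathcal I$ these points are within $o(1)$ of the centre. We claim that this holds on all of $\mathcal I$.

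By Proposition 4.1 the number $d$ of these points $(X_j,k_j)$ is constant. Let $t\ge t_*$. Denote by $\delta_X(t)$ and $\delta_k(t)$ their maximal deviations from the centre up to time $t$, and put
$$s_m(t)=\sum_j(k_j-k(\varepsilon t))^m,\qquad1\le m\le d.$$
By (4.1) and (1.5),
$$|s_m(t+1)-s_m(t)|\le C\varepsilon\,\delta_k(t)^{m-1}\delta_X(t)+o(\varepsilon).$$
Newton's identities give $\max_j|k_j-k(\varepsilon t)|\le C\max_m|s_m(t)|^{1/m}$. Hence, for some $m$,
$$\delta_k(t)^m\le C\delta_k(t)^{m-1}\,\varepsilon\sum_{t'<t}\delta_X(t')+o(1),$$
and therefore
$$\delta_k(t)\le C\varepsilon\sum_{t'<t}\delta_X(t')+o(1).$$

Now apply Proposition 4.2 to the points of $Z_{\ell_1}$ in $\mathcal B_{2\varrho}$, in steps of length $\lfloor\sigma\rfloor$ and one shorter step. A step of length $s$ increases their maximal deviation in $X$ by at most
$$C\varepsilon s\,(\delta_X+\delta_k+o(1))+C\varepsilon\ell_1.$$
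Since $\ell_1/\sigma\to0$, summation and Lemma 3.3(a) give
$$\delta_X(t)\le C\varepsilon\sum_{t'\le t}(\delta_X+\delta_k)(t')+o(1).$$
Gronwall's lemma proves the claim. The case $t\le t_*$ is the same.

**Step 2. No other zeros arrive.** For small $r$ let $O_r(t)$ be the image of $\{\zeta\in\Omega:|\zeta-\zeta_0|\le r\}$ under $\Phi_{\varepsilon t-\tau_0}$. The number
$$\max_t\#\big(Z(t)\cap O_r(t)\big),$$
taken over the integers between $t_0$ and $t_1$, is bounded and increases with $r$. Along a subsequence it therefore has the same value $d$ at two fixed radii $r<r'$.

Choose $t_*$ with $d$ points in $O_r(t_*)$. Along a further subsequence, their preimages under the flow converge. Let $y_1,\dots,y_m$ be the distinct limits. Around the trajectories of the $y_i$ take boxes $\mathcal B^i_{3\varrho}(t)$ which are disjoint, and whose intersections with $\Omega$ lie in $O_{r'}(t)$.

Let $\mathcal I\ni t_*$ be the maximal interval on which the boxes $\mathcal B^i_\varrho(t)$ together contain $d$ points. By the maximality of $d$ there are no other points in $O_{r'}(t)$, so Step 1 applies to each box. All $d$ points thus stay within $o(1)$ of the centres. By Proposition 4.1 they remain in the boxes for one more step. Hence $\mathcal I$ is the whole time interval.

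At time $t_0$ this forces $\zeta_0=y_i$ for some $i$. The $i$-th box contains a constant, positive number of points. At time $t_1$ they converge to $\Phi_{\tau_1-\tau_0}\zeta_0$. ∎

### 4.4. Proof of Theorem 1.4

Let $\zeta_0=(X_0,k_0)$ be the initial point, $H_0=H(\zeta_0)$ and $D=H_0-H$. Put $\mathcal B_r=\{|X-X_0|\le r,\ |k-k_0|\le r\}$ and $J\times K=\mathcal B_{4r}$. The smallness conditions on $r$ below are locally uniform in $\zeta_0$.

Choose $\tau_1\sim r$ so that the solution of (1.5) stays in $\mathcal B_{r/2}$ up to time $\tau_1$. It suffices to prove that the solution carries $\zeta(\tau)$ for $0\le\tau<\tau_1$. Indeed $H$ and $\mathcal H_\varepsilon$ are conserved, so the argument can be iterated, and negative times are treated alike.

By (1.6), at fixed $X$,
$$n\,dp=-2\kappa\,d\operatorname{Re}k+c\,dN,\qquad dH=nc\,dp+\big(W-\tfrac12|\beta|^2\big)dN.$$
So $(X,p,N)$ are coordinates near $\zeta_0$, where we allow $N$ to be slightly negative. In these coordinates the vector field of (1.5) is
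$$\mathbf v=\Big(c,\ -\frac{n'}{n^2}\,2\kappa(n-c^2)-\frac{NW'}n,\ 0\Big).\tag{4.4}$$

**Step 1. The position.** Suppose that $Z(t^\varepsilon)\cap\mathcal B_{3r}$ had two distinct limit points $\zeta,\zeta'$ along one subsequence. Lemma 3.4, Theorem 1.1 and Lemma 2.2 would give $H_0\ge H(\zeta)+G(\zeta')$, which is false for small $r$. Hence $Z(t)\cap\mathcal B_{3r}$ has diameter $o(1)$, uniformly in $t$.

Let $t_\varepsilon\le\tau_1/\varepsilon$ be the largest integer such that $Z(t)$ meets $\mathcal B_r$ at all integer times in $[0,t_\varepsilon]$. On this interval choose $\zeta^\varepsilon(t)=(X^\varepsilon,k^\varepsilon)\in Z(\lfloor t\rfloor)\cap\mathcal B_r$. By Proposition 4.2, $\zeta^\varepsilon$ varies by $o(1)$ over times of length $\sigma$. Summing that proposition for the leftmost and the rightmost zero gives
$$X^\varepsilon(t)=X_0+\varepsilon\int_0^tc(\zeta^\varepsilon)\,dt'+o(1).\tag{4.5}$$

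**Step 2. The radiation at a fixed time.** Take $\chi\in C_c^\infty(\operatorname{int}J)$ with $0\le\chi\le1$, and $\chi=1$ for $|X-X_0|\le3r$. With $\chi$ and $n$ evaluated at $\varepsilon x$, set
$$\hat N=\int\chi|u_2|^2dx,\qquad\hat p=\int\Big(\frac\chi n\,j(u)+\varepsilon\chi'\arg u_1\Big)dx.$$
Evaluate $D,p,N,H_p,H_N$ at $\zeta^\varepsilon(t)$. We claim that the energy outside any fixed macroscopic neighbourhood of $X^\varepsilon$ is at most $D+o(1)$, and that
$$|\hat p-p|+|\hat N-N|\le CD+o(1),\qquad H_p(\hat p-p)+H_N(\hat N-N)\le(1-\theta)D+o(1).\tag{4.6}$$
Here $C$ and $\theta$ do not depend on $r$. In particular $u_1\ne0$ on the two intervals where $3r\le|\varepsilon x-X_0|\le4r$. We choose $\arg u_1$ there continuously in $(t,x)$.

To prove the claims, take any sequence of times with $\zeta^\varepsilon\to\zeta$. Let $x^\varepsilon$ and $q$ be the centres and the profile from Lemma 3.4. Call $\{|x-x^\varepsilon|>R\}$ the exterior. We let first $\varepsilon\to0$ and then $R\to\infty$, along subsequences. By (2.8), Lemma 2.2 and lower semicontinuity,
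$$\lim\int_{\rm ext}\mathfrak h+\int\big(e(\tilde q)+W|\tilde q_2|^2\big)\le D\le Cr.\tag{4.7}$$
This is the first claim. It also shows that $\big||u|^2-n\big|+|u_2|\le C\sqrt r$ on the exterior part of $J_\varepsilon$, and likewise for $\tilde q$.

There the momentum density $\varpi=j/n-\partial_x\arg u_1$ is defined, and
$$n\varpi=\big(|u|^2-n-|u_2|^2\big)\,\partial_x\arg u_1+\operatorname{Im}(\bar u_2\partial_xu_2).$$
Since $|c|<|\beta|\le\sqrt n$, Young's inequality gives $|nc\varpi|\le(1-\theta)(e+\frac12|\beta|^2|u_2|^2)$ for small $r$. With a smaller $\theta$, and using $W\ge1$ on $J$, we obtain
$$|\varpi|+|u_2|^2\le C\mathfrak h,\qquad H_p\varpi+H_N|u_2|^2\le(1-\theta)\mathfrak h.\tag{4.8}$$
The same bounds hold for $\tilde q$. Integration by parts on the exterior and Lemma 2.2 give
$$\lim\hat N=N+\lim\int_{\rm ext}\chi|u_2|^2+\int|\tilde q_2|^2,$$
$$\lim\hat p=p+\lim\int_{\rm ext}\chi\varpi+\int\varpi(\tilde q)\mod2\pi.$$
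Now (4.7) and (4.8) prove (4.6) for one branch of $\hat p$. We fix this branch at $t=0$. It cannot change, because $\hat p$ is continuous and $p(\zeta^\varepsilon)$ has jumps of size $o(1)$.

**Step 3. The balance laws.** With $\rho=|u|^2$, equation (1.1) implies, in distributions,
$$\partial_t|u_2|^2=-\partial_x\operatorname{Im}(\bar u_2\partial_xu_2),$$
$$\partial_tj=-\partial_x\big(\mathfrak s-\tfrac14\partial_x^2\rho\big)-n\,\partial_x(\rho-n)-\varepsilon W'|u_2|^2,$$
and, where $u_1\ne0$,
$$\partial_t\arg u_1=\tfrac12\operatorname{Re}\Big[\partial_x\frac{\partial_xu_1}{u_1}+\Big(\frac{\partial_xu_1}{u_1}\Big)^2\Big]-(\rho-n).$$
In $d\hat p/dt$ the two terms $\varepsilon\int\chi'(\rho-n)$ cancel. The terms with two derivatives on $\chi$ or $\chi/n$ are $O(\varepsilon^{3/2})$. Step 2 therefore gives
$$\frac{d\hat N}{dt}=\varepsilon\big(O(|D|)+o(1)\big),\qquad
\frac{d\hat p}{dt}=-\varepsilon\Big(\frac{n'}{n^2}\int_{J_\varepsilon}\mathfrak s\,dx+\frac{NW'}n+O(|D|)+o(1)\Big).\tag{4.9}$$
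The coefficients are taken at $\zeta^\varepsilon(t)$, and the constants may now depend on $r$.

For every $\delta'>0$ there is $R_0$ such that, for small $\varepsilon$, each $t\le t_\varepsilon$ admits an $R\in[1,R_0]$ with
$$\Big|\frac1R\int_t^{t+R}\!\!\int_{J_\varepsilon}\mathfrak s\,dx\,dt'-2\kappa(n-c^2)\Big|\le6|D|+\delta'.\tag{4.10}$$
Otherwise there are times $t^\varepsilon$, along a subsequence, for which (4.10) eventually fails for every fixed $R$. With the centres of Step 2, the Arzelà–Ascoli theorem gives a limit $q(t,x)$ of $u(t^\varepsilon+t,x^\varepsilon+x)$. It solves (1.1) with constant coefficients.

By Lemma 2.3, $k$ is an eigenvalue of each $q(t)$. Theorem 1.1 and Lemma 2.2 then give
$$G\le E_n(q(t))\le\limsup\int_{J_\varepsilon}e\big(u(t^\varepsilon+t)\big)\le H_0-NW=G+D.$$
The integrals of $\mathfrak s$ and of $2e-\mathfrak s$ are both lower semicontinuous. So $\int_{J_\varepsilon}\mathfrak s(u(t^\varepsilon+t))$ and $\int\mathfrak s(q(t))$ differ asymptotically by at most $2D$. Lemma 2.3 now yields (4.10) for a large $R$, which is a contradiction.

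**Step 4. Conclusion.** Let $\hat\zeta$ be the point with coordinates $(X^\varepsilon,\hat p,\hat N)$. Concatenate the intervals of (4.10), and let $\delta'\to0$ slowly. By (4.4), (4.5) and (4.9),
$$\hat\zeta(t)=y(t)+o(1),\qquad y(t)=\zeta_0+\varepsilon\int_0^t\big(\mathbf v(\zeta^\varepsilon)+O(|D|)\big)dt'.$$
By (4.6), $\zeta^\varepsilon=y+O(|D|)+o(1)$, and hence
$$\frac{dy}{dt}=\varepsilon\big(\mathbf v(y)+O(|D|)+o(1)\big).$$
The field $\mathbf v$ conserves $H$, so
$$H_0-H(\hat\zeta(t))\le C\varepsilon\int_0^t|D|\,dt'+o(1).$$

On the other hand, (4.6) gives $D\ge-o(1)$. By Taylor's formula and $|D|\le Cr$, it also gives
$$H_0-H(\hat\zeta)\ge\theta D-CD^2-o(1)\ge\tfrac\theta2|D|-o(1)$$
for small $r$. Gronwall's lemma yields $D=o(1)$. A second application yields $\zeta^\varepsilon(t)=\zeta(\varepsilon t)+o(1)$ on $[0,t_\varepsilon]$.

The zeros thus stay away from $\partial\mathcal B_r$, and Proposition 4.1 implies $t_\varepsilon=\lfloor\tau_1/\varepsilon\rfloor$. By Lemma 3.4 the solution carries $\zeta(\tau)$ for $0\le\tau<\tau_1$. ∎
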